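\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\title{Maximizers of the (CR) Hamiltonian: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Buckmaster, Germain, Hani and Shatah on the Hamiltonian of the continuous resonant (CR) equation: in dimensions 2 to 6, its constrained maximizing sequences are compact modulo symmetries, and in dimension 2 its maximizers are Gaussians. In dimension 2, both assertions follow from one identity for the moments of the correlation of a function with Gaussians. In dimensions 3 to 6, the only estimate we quote is Strichartz's original inequality. No profile decomposition or bilinear restriction estimate is used.
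\end{abstract}

\section{Introduction}

The aim of this note is to give an elementary proof of the variational theorem \cite[Theorem 1]{BGHS}, which produces stationary waves for the \emph{continuous resonant} (CR) equation. We first recall the problem.

\subsection{Presentation of the problem}

The (CR) equation on $\RR^d$ is the Hamiltonian flow of
$$
\HH(g)=\frac12\int_{(\RR^d)^4} g(\xi_1)\overline{g(\xi_2)}g(\xi_3)\overline{g(\xi_4)}\,
\delta_{\RR^d}(\xi_1-\xi_2+\xi_3-\xi_4)\,\delta_{\RR}(\Omega)\,d\xi_1\dots d\xi_4,
$$
where $\Omega=|\xi_1|^2-|\xi_2|^2+|\xi_3|^2-|\xi_4|^2$. Writing the $\delta$ functions as Fourier integrals gives the following expression, which we take as the definition:
$$
\HH(g)=\frac{\|Eg\|_{L^4(\RR^{1+d})}^4}{2(2\pi)^{d+1}},\qquad
Eg(t,x)=\int_{\RR^d}e^{ix\cdot\xi-it|\xi|^2}g(\xi)\,d\xi=(2\pi)^{d/2}e^{it\Delta}\check g(x).
$$
Let $X$ be the Hilbert space of complex-valued functions with norm
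$$
\|g\|_X^2=\int_{\RR^d}w(|\xi|)\,|g(\xi)|^2\,d\xi,\qquad
w(r)=\begin{cases}1&\mbox{if } d=2,\\ 1+r^2&\mbox{if } 3\le d\le5,\\ r^2&\mbox{if } d=6.\end{cases}
$$
The problem is to maximize $\HH$ on the unit sphere of $X$. We set
$$
\Lambda=\sup_{\|g\|_X=1}\HH(g)>0,
$$
and call $(g_n)$ a maximizing sequence if $\|g_n\|_X=1$ and $\HH(g_n)\to\Lambda$. By a \emph{symmetry} we mean a composition of the following symmetries of (CR), each of which preserves both $\HH$ and the norm of $X$:
\begin{itemize}
\item[(i)] $g\mapsto e^{i(\theta+x\cdot\xi+t|\xi|^2)}g$, with $\theta,t\in\RR$ and $x\in\RR^d$.
\item[(ii)] $g\mapsto \mu^{\frac{3d-2}{4}}g(\mu\,\cdot\,)$, with $\mu>0$, if $d=2$ or $d=6$.
\item[(iii)] $g\mapsto g(\,\cdot\,-\eta)$, with $\eta\in\RR^2$, if $d=2$.
\end{itemize}

\subsection{The result}

\begin{theorem}\label{main}
Let $2\le d\le6$. Then $\Lambda$ is finite and attained. For every maximizing sequence $(g_n)$ there are symmetries $U_n$ such that a subsequence of $(U_ng_n)$ converges in $X$ to a maximizer.

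If $d=2$, then $\Lambda=\pi/4$, and the maximizers are exactly the Gaussians $c\,e^{-z|\xi|^2+\zeta\cdot\xi}$ of norm one, where $c,z\in\CC$, $\mathfrak{Re}\,z>0$ and $\zeta\in\CC^2$.
\end{theorem}

The proof in \cite{BGHS} refers to \cite{DF,HZ} for $d=2$ and to \cite{SS} for $d=6$, and uses a profile decomposition for $3\le d\le5$.

\subsubsection{Dimension 2}

The sharp constant goes back to Ozawa and Tsutsumi \cite{OT}, and the maximizers were identified by Foschi \cite{DF} and by Hundertmark and Zharnitsky \cite{HZ}. Compactness is the harder assertion. The proofs we know start from a refined Strichartz inequality, which rests on restriction theory beyond the Stein--Tomas range. They continue either with a profile decomposition \cite{MV,SS}, or with local smoothing and the Brezis--Lieb lemma, as in the survey \cite{Sab}. Heat flow and a spectral gap were recently used in \cite{GNO} to obtain effective stability, but for complex data that estimate controls only the modulus.

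We proceed differently. If $g$ is almost a maximizer, then $g\otimes g$ is almost invariant under elastic collisions. Collisions of pairs generate a unitary group, so $g^{\otimes N}$ is almost invariant under that group. This forces the $2N$-th moment of the correlation of $g$ with Gaussians to be almost maximal. Comparing two consecutive moments then shows that $g$ is close to a Gaussian. Compactness and the form of the maximizers come out together, without extracting a weak limit or solving a functional equation.

The ingredients have precedents. Lemma \ref{sphere} is the computation of \cite{HZ} for $N=2$, and of Carneiro \cite{Ca} in general. Lemma \ref{collision} is a soft form of the ergodicity of Kac's collision model, whose spectral gap is studied in \cite{CGL}. Resolving a projection into tensor powers of coherent states, as in Proposition \ref{moments}, is the mechanism of quantum de Finetti theorems \cite{CKMR,Lev}. The principle that approximate rotation invariance of tensor powers forces closeness to a Gaussian also underlies recent tests for Gaussian quantum states \cite{GWM,BCWW,YPH}, which concern other groups and the larger family of anisotropic Gaussians. We have not seen these ideas applied to Strichartz maximizing sequences.

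\subsubsection{Dimensions 3 to 6}

Here the strategy is Lieb's missing mass method \cite{Li,BL}, which Fanelli, Vega and Visciglia \cite{FVV} applied to homogeneous Sobolev--Strichartz inequalities, including the case $d=6$. Our contribution is only to shorten it. They obtain a nonzero weak limit from mixed-norm Strichartz estimates and G\'erard's theorem \cite{Ge} on the Sobolev embedding. We obtain it, in all four dimensions at once, by summing a geometric series pointwise in the manner of Hedberg \cite{He}. The resulting inequality is of a familiar type, see \cite{KV}. The one estimate that we quote is Strichartz's inequality \cite{St}:
\begin{equation}\label{strichartz}
\|Eg\|_{L^p(\RR^{1+d})}\lesssim\|g\|_{L^2(\RR^d)},\qquad p=2+\frac4d.
\end{equation}
It is not needed for $d=2$.

\subsection{Notations}

We write $\|\cdot\|_q$ for the $L^q$ norm in all the variables, $\langle f,g\rangle=\int f\overline g$, and
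$$
\check g(x)=(2\pi)^{-d/2}\int_{\RR^d} e^{ix\cdot\xi}g(\xi)\,d\xi,\qquad g^{\otimes N}(\xi_1,\dots,\xi_N)=g(\xi_1)\cdots g(\xi_N).
$$
Constants implicit in $\lesssim$ depend only on $d$.

\section{Dimension 2}

\subsection{The Hamiltonian and spherical averages}

Identify $\RR^2$ with $\CC$, keeping the dot for the real scalar product. For $N\ge2$, let $\one=(1,\dots,1)\in\CC^N$, and decompose $\Xi=(\xi_1,\dots,\xi_N)\in\CC^N$ orthogonally as
$$
\Xi=\frac{a}{\sqrt N}\one+b,\qquad a\in\CC,\quad b\in\one^\perp.
$$
Then $d\Xi=da\,db$, $\sum\xi_j=\sqrt N a$ and $\sum|\xi_j|^2=|a|^2+|b|^2$. Let $K_N$ be the group of unitary matrices fixing $\one$. It is a copy of $U(N-1)$, so it is compact, connected, and transitive on each sphere $|b|=\mathrm{const}$. Its normalized Haar measure defines
$$
P_NF=\int_{K_N}F\circ R\,dR.
$$
This operator averages over these spheres. It is the orthogonal projection of $L^2(\CC^N)$ onto the functions of $a$ and $|b|$ alone.

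\begin{lemma}\label{sphere}
If $N\ge2$ and $g\in L^1\cap L^2(\RR^2)$, then, as an identity in $[0,\infty]$,
$$
\|Eg\|_{2N}^{2N}=\frac{8\pi^{N+2}}{N\,(N-2)!}\int_{\CC^N}|b|^{2N-4}\,|P_Ng^{\otimes N}|^2\,d\Xi.
$$
\end{lemma}

\begin{proof}
Put $\rho=|b|^2$ and $P_Ng^{\otimes N}=\Phi(a,\rho)$. The image of $db$ under $b\mapsto\rho$ is $\kappa\rho^{N-2}d\rho$, with $\kappa=\pi^{N-1}/(N-2)!$. Hence
$$
Eg(t,x)^N=\int_0^\infty\!\!\int_{\RR^2}e^{i\sqrt N x\cdot a-it(|a|^2+\rho)}\,\kappa\rho^{N-2}\Phi(a,\rho)\,da\,d\rho.
$$
The map $(a,\rho)\mapsto(\sqrt Na,|a|^2+\rho)$ is injective with Jacobian $N$. By Plancherel's theorem on $\RR^3$,
$$
\|(Eg)^N\|_2^2=\frac{(2\pi)^3}{N}\iint\kappa^2\rho^{2N-4}|\Phi|^2\,da\,d\rho
=\frac{(2\pi)^3\kappa}{N}\int\rho^{N-2}|\Phi|^2\,d\Xi.\qedhere
$$
\end{proof}

Taking $N=2$, we get by density, for all $g\in L^2$,
\begin{equation}\label{HP}
\HH(g)=\frac\pi4\|P_2g^{\otimes2}\|_2^2\le\frac\pi4\|g\|_2^4.
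\end{equation}
If $g$ is a Gaussian as in Theorem \ref{main}, then $g^{\otimes2}$ is a function of $a$ and $|b|$, and equality holds. Thus $\Lambda=\pi/4$, and Gaussians of norm one are maximizers.

\subsection{Correlation with Gaussians}

For $y=(s,\eta,t,x)\in(0,\infty)\times\RR^2\times\RR\times\RR^2$, let
$$
\phi_{s,\eta}(\xi)=\sqrt{\frac{2s}{\pi}}\,e^{-s|\xi-\eta|^2},\qquad
\gamma_y(\xi)=e^{it|\xi|^2-ix\cdot\xi}\phi_{s,\eta}(\xi),\qquad
d\nu(y)=\frac{ds}{s^2}\,d\eta\,dt\,dx.
$$
The Gaussians of norm one are the functions $e^{i\theta}\gamma_y$. Each of them is the image of $\phi_{1,0}$ under a symmetry.

\begin{proposition}[Moment identity]\label{moments}
If $N\ge3$ and $g\in L^2(\RR^2)$, then
$$
\int|\langle g,\gamma_y\rangle|^{2N}\,d\nu(y)=c_N\|P_Ng^{\otimes N}\|_2^2,\qquad c_N=\frac{16\pi^3}{N^2(N-2)}.
$$
\end{proposition}

\begin{proof}
We have $\langle g,\gamma_y\rangle=E(g\phi_{s,\eta})(t,x)$. The function
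$$
W_{s,\eta}=\big(\phi_{s,\eta}^{\otimes N}\big)^2=\Big(\frac{2s}{\pi}\Big)^Ne^{-2s|a-\sqrt N\eta|^2-2s|b|^2}
$$
depends only on $a$ and $|b|$, so multiplication by $\phi_{s,\eta}^{\otimes N}$ commutes with $P_N$. Lemma \ref{sphere}, applied to $g\phi_{s,\eta}$, therefore gives
$$
\iint|\langle g,\gamma_y\rangle|^{2N}\,dt\,dx=\frac{8\pi^{N+2}}{N\,(N-2)!}\int W_{s,\eta}\,|b|^{2N-4}\,|P_Ng^{\otimes N}|^2\,d\Xi.
$$
Integrating in $\eta$ and $s$ cancels the weight $|b|^{2N-4}$. Indeed, for $b\ne0$,
$$
\int_0^\infty\!\!\int_{\RR^2}W_{s,\eta}\,d\eta\,\frac{ds}{s^2}
=\frac1N\int_0^\infty\Big(\frac{2s}{\pi}\Big)^{N-1}e^{-2s|b|^2}\frac{ds}{s^2}
=\frac{2\,(N-3)!}{N\pi^{N-1}}\,|b|^{4-2N}.
$$
Tonelli's theorem concludes the proof.
\end{proof}

\subsection{From two copies to $N$ copies}

\begin{lemma}\label{collision}
If $(g_n)$ is a maximizing sequence, then $\|P_Ng_n^{\otimes N}\|_2\to1$ for each fixed $N\ge3$.
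\end{lemma}

\begin{proof}
Let $F_n=g_n^{\otimes N}$. By the triangle inequality and the invariance of Lebesgue measure,
$$
\Gamma=\{R\in K_N:\ \|F_n\circ R-F_n\|_2\to0\}
$$
is a subgroup of $K_N$. It suffices to show that $\Gamma=K_N$, since then, by dominated convergence,
$$
\|P_NF_n-F_n\|_2\le\int_{K_N}\|F_n\circ R-F_n\|_2\,dR\to0.
$$

\noindent\underline{Step 1: $\Gamma$ contains the collisions.}
Let $(e_j)$ be the standard basis of $\CC^N$. For $j<k$, let $L_{jk}=\frac12(e_j-e_k)(e_j-e_k)^T$ be the orthogonal projection onto $\CC(e_j-e_k)$. For $\theta\in\RR$, the matrix $e^{i\theta L_{jk}}$ acts on $(\xi_j,\xi_k)$ as an element of $K_2$, and fixes the other coordinates. Since $P_2g_n^{\otimes2}$ is $K_2$-invariant,
$$
\|F_n\circ e^{i\theta L_{jk}}-F_n\|_2\le2\,\|g_n^{\otimes2}-P_2g_n^{\otimes2}\|_2=2\Big(1-\frac4\pi\HH(g_n)\Big)^{1/2}\to0,
$$
where we used \eqref{HP}. Thus $e^{i\theta L_{jk}}\in\Gamma$.

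\noindent\underline{Step 2: the collisions generate $K_N$.}
The Lie algebra $\mathfrak k$ of $K_N$ consists of the matrices $A+iS$, with $A$ real antisymmetric, $S$ real symmetric, and $A\one=S\one=0$. It is generated by the $iL_{jk}$: each such $S$ equals $-2\sum_{j<k}S_{jk}L_{jk}$, and each such $A$ is a linear combination of commutators of these $S$. For the last point, note that in a real orthonormal basis $(f_j)$ of $\one^\perp$,
$$
[f_jf_j^T,\ f_jf_k^T+f_kf_j^T]=f_jf_k^T-f_kf_j^T\qquad(j\ne k).
$$
Now let $\mathcal Z$ be the set of $Z\in\mathfrak k$ such that $e^{\theta Z}\in\Gamma$ for all $\theta\in\RR$. If $Z,Z'\in\mathcal Z$, then $e^{\theta Z}Z'e^{-\theta Z}\in\mathcal Z$, and differentiating at $\theta=0$ shows that $[Z,Z']$ lies in the real span of $\mathcal Z$. This span is therefore a Lie algebra containing the $iL_{jk}$, so it equals $\mathfrak k$. Choose a basis $Z_1,\dots,Z_m$ of $\mathfrak k$ in $\mathcal Z$. By the inverse function theorem, the products $e^{\theta_1Z_1}\cdots e^{\theta_mZ_m}\in\Gamma$ cover a neighborhood of the identity. As $K_N$ is connected, $\Gamma=K_N$.
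\end{proof}

\subsection{The variational problem}

\begin{proof}[Proof of Theorem \ref{main} for $d=2$]
We have already seen that $\Lambda=\pi/4$ and that Gaussians attain it.

\noindent\underline{Step 1: compactness.}
Let $(g_n)$ be a maximizing sequence, and let $m_n=\sup_y|\langle g_n,\gamma_y\rangle|\le1$. By Proposition \ref{moments}, for every $N\ge3$,
$$
c_{N+1}\|P_{N+1}g_n^{\otimes(N+1)}\|_2^2=\int|\langle g_n,\gamma_y\rangle|^{2N+2}d\nu
\le m_n^2\int|\langle g_n,\gamma_y\rangle|^{2N}d\nu\le m_n^2\,c_N.
$$
Lemma \ref{collision} gives $\liminf_n m_n^2\ge c_{N+1}/c_N$. This ratio tends to $1$ as $N\to\infty$, so $m_n\to1$. Hence there are $\theta_n$ and $y_n$ such that
\begin{equation}\label{close}
\|g_n-e^{i\theta_n}\gamma_{y_n}\|_2^2=2-2|\langle g_n,\gamma_{y_n}\rangle|\to0.
\end{equation}
If $U_n$ is a symmetry taking $e^{i\theta_n}\gamma_{y_n}$ to $\phi_{1,0}$, then $U_ng_n\to\phi_{1,0}$ in $L^2$.

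\noindent\underline{Step 2: maximizers are Gaussians.}
Let $g$ be a maximizer. Applying \eqref{close} to the constant sequence gives $e^{i\theta_n}\gamma_{y_n}\to g$ in $L^2$. The normal densities $|\gamma_{y_n}|^2$ and $|\check\gamma_{y_n}|^2$ then converge in $L^1$. They are therefore tight, so their means and variances are bounded. The means are $\eta_n$ and $x_n-2t_n\eta_n$, and the variances of each coordinate are $1/(4s_n)$ and $s_n+t_n^2/s_n$. Thus $s_n$, $1/s_n$, $t_n$, $\eta_n$ and $x_n$ are all bounded. Along a subsequence, $y_n\to y$ with $s>0$ and $e^{i\theta_n}\to e^{i\theta}$, whence $g=e^{i\theta}\gamma_y$.
\end{proof}

\begin{remark}
The argument uses that $\HH(g_n)$ tends to the sharp constant. It does not describe arbitrary bounded sequences, as a profile decomposition does, and Theorem \ref{main} does not require such a description.
\end{remark}

\section{Dimensions 3 to 6}

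\subsection{A pointwise interpolation}

In this section $3\le d\le6$, and
$$
p=2+\frac4d\in(2,4),\qquad\sigma=\frac{d-2}{4}\in(0,1],\qquad\mbox{so that}\quad r^{2\sigma}\le w(r).
$$
Since $|\xi|^{-1}\in L^2_{\mathrm{loc}}(\RR^d)$, the Cauchy--Schwarz inequality and Plancherel's theorem give, for $M>0$,
\begin{equation}\label{lowhigh}
\|g\,1_{|\xi|<M}\|_1\le C_M\|g\|_X,\qquad
\|E(g\,1_{|\xi|\ge M})\|_{L^\infty_tL^2_x}\lesssim M^{-1}\|g\|_X.
\end{equation}
In particular, $Eg$ is well defined in $L^2_{\mathrm{loc}}(\RR^{1+d})$ for $g\in X$. For $\lambda\in2^{\mathbb Z}$, let $g^\lambda$ be the product of $g$ with the indicator function of $A_\lambda=\{\lambda\le|\xi|<2\lambda\}$. Then $Eg=\sum_\lambda Eg^\lambda$ in $L^2_{\mathrm{loc}}$. By the Cauchy--Schwarz inequality again,
\begin{equation}\label{bernstein}
\lambda^{\sigma-\frac d2}\|Eg^\lambda\|_\infty\lesssim\lambda^\sigma\|g^\lambda\|_2\le\frac{\lambda^\sigma}{\sqrt{w(\lambda)}}\|g\|_X\le\|g\|_X.
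\end{equation}

\begin{proposition}\label{refined}
For $g\in X$, let $B(g)=\sup_\lambda\lambda^{\sigma-\frac d2}\|Eg^\lambda\|_\infty$. Then
$$
\HH(g)\lesssim B(g)^{4-p}\,\|g\|_X^p\lesssim\|g\|_X^4.
$$
\end{proposition}

\begin{proof}
We may assume $B=B(g)>0$. Let $h(t,x)=\sup_\lambda\lambda^\sigma|Eg^\lambda(t,x)|$. By \eqref{strichartz}, and since $p\ge2$,
$$
\|h\|_p^p\le\sum_\lambda\lambda^{\sigma p}\|Eg^\lambda\|_p^p\lesssim\sum_\lambda\big(\lambda^\sigma\|g^\lambda\|_2\big)^p\le\|g\|_X^p.
$$
Splitting the following sum at $\lambda^{d/2}=h/B$ leaves two geometric series, so almost everywhere
$$
|Eg|\le\sum_\lambda\min\big(B\lambda^{\frac d2-\sigma},\,h\lambda^{-\sigma}\big)\lesssim B^{\frac{2\sigma}d}h^{1-\frac{2\sigma}d}=B^{1-\frac p4}h^{\frac p4}.
$$
Integrating the fourth power gives the first inequality. The second follows from \eqref{bernstein}.
\end{proof}

\subsection{The variational problem}

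\begin{proof}[Proof of Theorem \ref{main} for $3\le d\le6$]
By Proposition \ref{refined}, $\Lambda<\infty$. Let $(g_n)$ be a maximizing sequence.

\noindent\underline{Step 1: a nonzero weak limit.}
By Proposition \ref{refined}, $B(g_n)$ is bounded away from zero for large $n$. Thus there are $c>0$ and $\lambda_n,t_n,x_n$ such that $\lambda_n^{\sigma-d/2}|Eg_n^{\lambda_n}(t_n,x_n)|\ge c$. After multiplying $g_n$ by $e^{ix_n\cdot\xi-it_n|\xi|^2}$, this reads
$$
\lambda_n^{\sigma-\frac d2}\Big|\int_{A_{\lambda_n}}g_n\,d\xi\Big|\ge c.
$$
If $d=6$, then $\sigma-\frac d2=-2$, and replacing $g_n$ by $\lambda_n^4g_n(\lambda_n\,\cdot\,)$ reduces us to $\lambda_n=1$. If $d\le5$, then $0<\sigma<1$, so $\lambda^\sigma/\sqrt{w(\lambda)}\to0$ as $\lambda\to0$ or $\lambda\to\infty$. By \eqref{bernstein}, $\lambda_n$ then takes only finitely many values. In both cases we can pass to a subsequence along which $\lambda_n=\lambda$ is constant and $g_n\rightharpoonup g$ weakly in $X$. Integration over $A_\lambda$ is a bounded functional on $X$, so $g\ne0$.

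\noindent\underline{Step 2: splitting of the Hamiltonian.}
Let $r_n=g_n-g$, $u=Eg$ and $v_n=Er_n$. For each $M$, the first bound in \eqref{lowhigh} and $r_n\rightharpoonup0$ show that $E(r_n1_{|\xi|<M})\to0$ pointwise and boundedly. Letting $M\to\infty$ and using the second bound, we get $v_n\to0$ in $L^2_{\mathrm{loc}}(\RR^{1+d})$.

The sequence $|v_n|^2$ is thus bounded in $L^2$ and tends to zero in $L^1_{\mathrm{loc}}$, so it tends to zero weakly in $L^2$. Testing against $|u|^2\in L^2$ gives $\|uv_n\|_2\to0$. Since
$$
\big|\,|u+v_n|^4-|u|^4-|v_n|^4\,\big|\lesssim|uv_n|\,\big(|u|^2+|v_n|^2\big),
$$
the Cauchy--Schwarz inequality yields $\HH(g_n)=\HH(g)+\HH(r_n)+o(1)$.

\noindent\underline{Step 3: strong convergence.}
Let $\alpha=\|g\|_X^2\in(0,1]$. By weak convergence, $\|r_n\|_X^2\to1-\alpha$. Step 2 and the homogeneity of $\HH$ give
$$
\Lambda\le\Lambda\big(\alpha^2+(1-\alpha)^2\big)=\Lambda\big(1-2\alpha(1-\alpha)\big),
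$$
which forces $\alpha=1$. Hence $g_n\to g$ in $X$, and $\HH(g)=\Lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} Brezis, Ha\"im; Lieb, Elliott; A relation between pointwise convergence of functions and convergence of functionals. \textit{Proc. Amer. Math. Soc.} 88 (1983), 486--490.

\bibitem{BCWW} Bri\"et, Jop; Castro-Silva, Davi; Walter, Michael; Witteveen, Freek; Testing bosonic and fermionic Gaussian states with a constant number of copies. arXiv:2610.06794.

\bibitem{BGHS} Buckmaster, Tristan; Germain, Pierre; Hani, Zaher; Shatah, Jalal; Analysis of the (CR) equation in higher dimensions. arXiv:1610.05736.

\bibitem{CGL} Carlen, Eric; Geronimo, Jeffry; Loss, Michael; Determination of the spectral gap in the Kac model for physical momentum and energy conserving collisions. \textit{SIAM J. Math. Anal.} 40 (2008), 327--364.

\bibitem{Ca} Carneiro, Emanuel; A sharp inequality for the Strichartz norm. \textit{Int. Math. Res. Not.} 2009, 3127--3145.

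\bibitem{CKMR} Christandl, Matthias; K\"onig, Robert; Mitchison, Graeme; Renner, Renato; One-and-a-half quantum de Finetti theorems. \textit{Comm. Math. Phys.} 273 (2007), 473--498.

\bibitem{FVV} Fanelli, Luca; Vega, Luis; Visciglia, Nicola; Existence of maximizers for Sobolev--Strichartz inequalities. \textit{Adv. Math.} 229 (2012), 1912--1923.

\bibitem{DF} Foschi, Damiano; Maximizers for the Strichartz inequality. \textit{J. Eur. Math. Soc.} 9 (2007), 739--774.

\bibitem{Ge} G\'erard, Patrick; Description du d\'efaut de compacit\'e de l'injection de Sobolev. \textit{ESAIM Control Optim. Calc. Var.} 3 (1998), 213--233.

\bibitem{GWM} Girardi, Filippo; Witteveen, Freek; Mele, Francesco Anna; Bittel, Lennart; Oliviero, Salvatore; Gross, David; Walter, Michael; Is it Gaussian? Testing bosonic quantum states. arXiv:2510.07305.

\bibitem{GNO} Gon\c{c}alves, Felipe; Negro, Giuseppe; Oliveira e Silva, Diogo; Gaussians do not always maximize mixed-norm Strichartz inequalities for the Schr\"odinger equation. arXiv:2609.11644.

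\bibitem{He} Hedberg, Lars Inge; On certain convolution inequalities. \textit{Proc. Amer. Math. Soc.} 36 (1972), 505--510.

\bibitem{HZ} Hundertmark, Dirk; Zharnitsky, Vadim; On sharp Strichartz inequalities in low dimensions. \textit{Int. Math. Res. Not.} 2006, Art. ID 34080.

\bibitem{KV} Killip, Rowan; Visan, Monica; Nonlinear Schr\"odinger equations at critical regularity. \textit{Clay Math. Proc.} 17 (2013), 325--437.

\bibitem{Lev} Leverrier, Anthony; $SU(p,q)$ coherent states and a Gaussian de Finetti theorem. \textit{J. Math. Phys.} 59 (2018), 042202.

\bibitem{Li} Lieb, Elliott; Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities. \textit{Ann. of Math.} 118 (1983), 349--374.

\bibitem{MV} Merle, Frank; Vega, Luis; Compactness at blow-up time for $L^2$ solutions of the critical nonlinear Schr\"odinger equation in 2D. \textit{Int. Math. Res. Not.} 1998, 399--425.

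\bibitem{OT} Ozawa, Tohru; Tsutsumi, Yoshio; Space-time estimates for null gauge forms and nonlinear Schr\"odinger equations. \textit{Differential Integral Equations} 11 (1998), 201--222.

\bibitem{Sab} Sabin, Julien; Compactness methods in Lieb's work. arXiv:2203.09779.

\bibitem{SS} Shao, Shuanglin; Maximizers for the Strichartz and the Sobolev--Strichartz inequalities for the Schr\"odinger equation. \textit{Electron. J. Differential Equations} 2009, No. 3.

\bibitem{St} Strichartz, Robert; Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations. \textit{Duke Math. J.} 44 (1977), 705--714.

\bibitem{YPH} Yaghubi Rad, Mahtab; Puig, Ricard; Hassanandani, Saksham; Coffman, Luke; Eisert, Jens; Bravo-Prieto, Carlos; Mele, Antonio Anna; Testing quantum Gaussianity with constant sample complexity. arXiv:2609.40270.

\end{thebibliography}
\end{document}
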